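# Quantum interpolation of spherical functions on minuscule flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onn proved that the spherical functions of real, complex and $p$-adic Grassmannians are limits of multivariable little $q$-Jacobi polynomials. We find all flag varieties of split simple groups for which this holds. They are the minuscule varieties of simply laced groups: Grassmannians, spinor varieties, even quadrics, the Cayley plane and the Freudenthal variety. For these we interpolate over every local field, with a twist by an arbitrary character. We also give the non-Archimedean spherical functions in closed form, as products of one-variable polynomials.

## 1. Introduction

A split reductive group is defined over every local field $F$, but its maximal compact subgroup $K$ varies greatly with $F$. It is a Lie group for $F=\mathbb R,\mathbb C$ and profinite otherwise. These groups can be compared through their action on a common flag variety $X$. When $L^2(X(F))$ is multiplicity free, its decomposition is recorded by a triplet: the space of $K$-orbits on $X\times X$, the measure on that space, and the minimal idempotents of the Hecke algebra. For Grassmannians, the triplets of all local fields have a single source.

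**Theorem 1.1** (Onn [On]). *For $X=\mathrm{Gr}(m,n)$, $2m\le n$, the measure is a limit of the $q$-Selberg measure, and the idempotents are limits of multivariable little $q$-Jacobi polynomials. The limit is $q\to1$ if $F$ is Archimedean and $q\to0$ otherwise.*

The non-Archimedean proof rests on counting submodules of finite modules. Other groups are left as a problem in [On, §5.4].

**Question 1.2.** *For which flag varieties of split simple groups does Theorem 1.1 hold?*

The answer is the following list. The invariants $m,d,d_0$ are defined in §2.1.

| Type | $X$ | $m$ | $d$ | $d_0$ |
|---|---|---|---|---|
| $A_{n-1}$ | $\mathrm{Gr}(m,n)$, $2m\le n$ | $m$ | $1$ | $n-2m$ |
| $D_n$ | spinor variety | $\lfloor n/2\rfloor$ | $2$ | $0$ ($n$ even), $2$ ($n$ odd) |
| $D_n$ | quadric of dimension $2n-2$ | $2$ | $n-2$ | $0$ |
| $E_6$ | Cayley plane | $2$ | $3$ | $4$ |
| $E_7$ | Freudenthal variety | $3$ | $4$ | $0$ |

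We also allow a twist by a character $\chi$ of conductor $c\ge0$, so that we treat the restriction to $K$ of the whole degenerate principal series. For non-Archimedean $F$ we admit two non-split unramified forms as well: the unitary Lagrangian Grassmannian and the non-split even quadric. Put $\epsilon=-1$ for these two and $\epsilon=1$ otherwise. We prove the following.

- For every $X$ above, every local field and every $\chi$, the representation is multiplicity free, with constituents labelled by partitions with at most $m$ parts. Its triplet is the limit of the $q$-triplet with parameters
$$(a,b,t)=(s^{d_0+1},\ sq^c,\ \epsilon s^d).\tag{1.1}$$
Here $s=q^{[F:\mathbb R]/2}$ if $F$ is Archimedean, and $1/s$ is the order of the residue field otherwise (Theorems 3.1 and 3.2).
- The non-Archimedean idempotents are given by the product formula (2.7).
- Theorem 1.1 fails for every other flag variety of a split simple group (Theorem 3.3).

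There is no restriction on the characteristic or the residue characteristic. In place of counting submodules, we filter functions on $X$ by their Fourier support on the big cell. The filtration is spanned by products of Poisson kernels, and these kernels are the $q\to0$ limits of explicit symmetric polynomials.

### 1.1. Related works

The scheme of the interpolation is due to Haran [Ha] in rank one and to Onn [On] in higher rank. For $p$-adic Grassmannians, the idempotents were computed by Bader and Onn [BO] from a cellular chain of ideals, which is the model for ours. The dimensions were found by Onn and Stokman [OS]. Characters on projective space are treated in [Hu]. The Archimedean spherical functions are classical [Vr, HS], as are those over the residue field [Sta, BCN]. For quantum symmetric pairs see [Sc]. We use only the polynomials, not the quantum groups.

Measuring a representation by its spectrum on an abelian unipotent subgroup is Howe's idea [Ho]. Proposition 2.6(1) is a form of the known smallness of minimal representations, and the function in Lemma 2.5 is their spherical vector [MS, SW]. Savin [Sa] determined the $K$-types of these representations. For the distribution of Smith forms of classical matrices see [SV], and for the Markov chain on columns see [Fu].

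Watanabe [Wa] recently obtained a product formula for character sums over rectangular matrices with entries in Galois rings of length two. It is a two-column case of (2.7) with $b=0$, and it suggested the general shape. To our knowledge, (2.7) is new in general even for Grassmannians.

### 1.2. Organization of the paper and notations

Section 2 describes the Archimedean, non-Archimedean and quantum objects. Section 3 proves the interpolation and its converse. Section 4 works out an example, and Section 5 discusses what lies outside the classification.

Let $\Lambda_m$ be the set of partitions with at most $m$ parts. In $\hat\Lambda_m$ infinite parts are allowed, and $\infty=(\infty,\dots,\infty)$. We write $\subset$ for inclusion of diagrams, and $\rho=(m-1,\dots,0)$. The columns of $\lambda$ and $\mu$ are always denoted by $\ell_i=\lambda_i'$ and $n_i=\mu_i'$, with $n_0=m$. We use $(x;t)_k=\prod_{i<k}(1-xt^i)$ and $(x,y;t)_k=(x;t)_k(y;t)_k$.

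To *normalize* a nonzero real function $f$ on a probability space with base point $o$ is to replace it by $f(o)f/\|f\|^2$.

For non-Archimedean $F$ we write $\mathcal O$ for the ring of integers, $\wp=(\pi)$ for its maximal ideal and $\mathbf k$ for the residue field. We fix an additive character $\psi$ that is trivial on $\mathcal O$ but not on $\wp^{-1}$.

## 2. The flag representation

### 2.1. Minuscule varieties

Let $\Phi$ be an irreducible simply laced root system, with roots of square length $2$, and let $\omega$ be a minuscule dominant weight. Let $W$ be the Chevalley lattice of the corresponding representation. It has a basis of weight vectors, with highest vector $v_0$, and the root vectors $e_\delta$ act on it with square zero.

Let $G=(G_{\rm sc}\times\mathbb G_m)/Z(G_{\rm sc})$, where $\mathbb G_m$ acts on $W$ by scalars. The maximal torus $T$ has character lattice $\mathbb Z\Phi\oplus\mathbb Z\omega$. Let $P$ be the stabilizer of the line $x_0=[v_0]$, let $M\supset T$ be its Levi subgroup, and let $X=G/P$. Put
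$$\Psi=\{\delta\in\Phi:(\delta,\omega)=-1\},\qquad V=\bigoplus_{\delta\in\Psi}\mathbb Ze_\delta,\qquad V^*=\bigoplus_{\delta\in\Psi}\mathbb Ze_{-\delta}.$$
These are dual $M$-modules, and $\exp$ identifies them with abelian unipotent subgroups. We have $P=M\exp V^*$. The big cell $\exp(V)x_0$ is the locus where the $v_0$-coordinate is invertible.

Choose a maximal orthogonal subset $\delta_1,\dots,\delta_m$ of $\Psi$. Put $e_i=e_{\delta_i}$, $e_i^*=e_{-\delta_i}$ and $\omega_j=\omega+\delta_1+\dots+\delta_j$. Let $v_j$ be the basis vector of weight $\omega_j$, and $x_j=[v_j]$. The following facts are standard [RRS, Lo], and can be checked on the table.

**(S1)** Every other root of $\Psi$ has product $1$ with one or two of the $\delta_i$ and is orthogonal to the rest. Each single index accounts for $d_0$ roots, and each pair for $2d$ roots. The Weyl group of $M$ is transitive on $\Psi$ and realizes all permutations of the $\delta_i$.

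**(S2)** Over a finite field, $x_0,\dots,x_m$ represent the $P$-orbits on $X$.

**(S3)** Let $V'\subset V$ be spanned by the roots orthogonal to $\delta_m$, and let $J_j\subset V$ be spanned by the roots with $(\delta,\omega_j)=1$. These are again modules of the same kind as $V$, with invariants $(m-1,d,d_0)$ and $(j,d,0)$. They belong to the Levi subgroups whose roots are orthogonal to $\delta_m$ and to $\omega+\omega_j$, respectively. In rank one the value of $d$ plays no role.

The characters $\delta_1,\dots,\delta_m,\omega$ extend to a basis of the character lattice. Indeed, suppose that $\sum c_i\delta_i\in\mathbb Z\Phi$. Pairing with $\Psi$ shows that the $c_i$ are integers, unless $d_0=0$ and all of them lie in $\frac12+\mathbb Z$. The latter is impossible, because then $\frac12\sum\delta_i=-\omega\notin\mathbb Z\Phi$.

In the two non-split forms, Frobenius fixes $\omega$ and each $\delta_i$, so all these objects descend to $\mathcal O$. The module $V$ is then the space of Hermitian $m\times m$ matrices, or a non-split unimodular quadratic space of rank $2d+2$.

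Let $K=G(\mathcal O)$ in the non-Archimedean case. Otherwise let $K\subset G(F)$ be the subgroup preserving the norm for which the weight basis is orthonormal. Let $U=\{\zeta\in F:|\zeta|=1\}$. By the basis property, together with Lang's theorem in the non-split case, $(\delta_1,\dots,\delta_m,\omega)$ maps $T\cap K$ onto $U^{m+1}$.

The $\delta_i$ give $m$ commuting copies of $SL_2$. They act in the standard way on the pairs $(y_i,z_i)$ in
$$v(y,z)=\prod_{i=1}^m(y_i+z_ie_i)\,v_0 .\tag{2.1}$$
For $\zeta\in F^\times$, let $\tau_\zeta\in T(F)$ fix $v_0$, centralize $M$ and multiply $V$ by $\zeta$. Thus $\tau_\zeta v(y,z)=v(y,\zeta z)$.

Let $\chi$ be a character of $U$. Its *conductor* $c\ge0$ is defined as follows:

- for $F=\mathbb R$, by $\chi=\mathrm{sgn}^c$ with $c\le1$;
- for $F=\mathbb C$, by $\chi(\zeta)=\zeta^{\pm c}$;
- otherwise, as the least $c$ such that $\chi$ is trivial on $U\cap(1+\wp^c)$.

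The *flag representation* $\mathcal S_\chi$ consists of the $K$-finite functions on $Kv_0$ with $f(\zeta v)=\chi(\zeta)f(v)$. The Hecke algebra $\mathcal H_\chi$ is the subspace fixed by the stabilizer $K_0$ of $v_0$. An element $f$ acts through the kernel $(gv,gv_0)\mapsto f(v)$.

If $\mathcal H_\chi$ is commutative, then $\mathcal S_\chi$ is multiplicity free. The minimal idempotents $\varphi$ then form an orthogonal basis of $\mathcal H_\chi$, and $\|\varphi\|^2=\varphi(v_0)$ is the dimension of the corresponding constituent. We write $dh$ for the image of the Haar probability measure on $(K\cap P)\backslash X(F)$.

### 2.2. Archimedean theory

Let $r=[F:\mathbb R]$. The Selberg probability measure on $\Omega_m=\{0\le u_1\le\dots\le u_m\le1\}$ is
$$dS(u;\alpha,\beta,\gamma)\propto\prod_iu_i^{\alpha/2-1}(1-u_i)^{\beta/2-1}\prod_{i<j}|u_i-u_j|^\gamma\,du .$$
Orthogonalize the monomial symmetric polynomials in lexicographic order and normalize at $u=0$. The result is the family of generalized Jacobi polynomials $\mathsf E_\lambda(u;\alpha,\beta,\gamma)$.

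The next statement is classical in substance. We include a proof because $K$ may be disconnected.

**Proposition 2.1.** *The vectors $v(\sqrt{1-u},\sqrt u)$, $u\in\Omega_m$, represent the orbits of $K\cap P$ on $X(F)$, and $dh=dS(u;r(d_0+1),r,rd)$. The algebra $\mathcal H_\chi$ is commutative, with minimal idempotents*
$$\varphi_\lambda=\varphi_0\,\mathsf E_\lambda(u;r(d_0+1),r+2c,rd),\qquad \varphi_0\propto\prod_i(1-u_i)^{c/2},\qquad\lambda\in\Lambda_m .$$

*Proof.* Conjugation by $\tau_{-1}$ makes $X(F)$ a connected compact symmetric space, with Cartan subspace $\{\sum\theta_i(e_i-e_i^*)\}$. The restricted roots $\pm\theta_i\pm\theta_j$, $\pm\theta_i$ and $\pm2\theta_i$ have multiplicities $rd$, $rd_0$ and $r-1$ [Lo]. Sign changes and permutations of the $\theta_i$ are realized in $K_0$. With $u_i=\sin^2\theta_i$, the polar integration formula gives the stated measure. The invariant functions $\|\tau_\zeta v\|^2=\prod_i(1+(\zeta^2-1)u_i)$, $\zeta>0$, separate the points of $\Omega_m$.

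An element of $\mathcal H_\chi$ is a polynomial in the real coordinates of $v$. On the vectors (2.1) with $|y_i|^2+|z_i|^2=1$, it is invariant under $z_i\mapsto\zeta z_i$ and is multiplied by $\chi(\zeta)$ under $y_i\mapsto\zeta y_i$, for $\zeta\in U$. So it equals $\prod\cos^c\theta_i$ times a symmetric polynomial in $u$. Every symmetric polynomial occurs: multiply the $c$-th power of $\langle v,v_0\rangle$, or of its conjugate, by polynomials in the functions $\|\tau_\zeta v\|^2$.

The identity component $K^\circ$ is transitive on $Kv_0$, since it is transitive on $X(F)$ and moves $v_0$ to every point of $Uv_0$. Its constituents in $\mathcal S_\chi$ correspond to irreducible representations containing an eigenvector $\xi$ of $K^\circ\cap P$ with a prescribed character.

Order the restricted weights lexicographically. By the complexified Iwasawa decomposition, such a representation is generated from its highest weight vector by the Lie algebra of $K\cap P$. Hence $\xi$ is not orthogonal to that vector. It follows that $\xi$ is unique up to a scalar, and that the highest restricted weight determines the representation. This weight is the leading exponent of the matrix coefficient of $\xi$, viewed as a trigonometric polynomial in $\theta$.

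Thus $\mathcal H_\chi$ is commutative. Its minimal idempotents are sums of those of $K^\circ$ over disjoint finite sets, so they too have distinct leading exponents. After division by $\prod\cos^c\theta_i$, they form an orthogonal basis of the symmetric polynomials with distinct leading monomials. They are therefore the lexicographic Gram–Schmidt polynomials. The identity $\|\varphi_\lambda\|^2=\varphi_\lambda(v_0)$ fixes the constants. ∎

### 2.3. Non-Archimedean theory

#### 2.3.1. Orthogonal functions on partitions

Let $0<a<1$, $0\le b<1$ and $0<|t|<1$ be real. For $0\le j\le N$ put
$$Y_N=\frac{(abt^{N-1};t)_N}{(b;t)_N},\qquad w_N(j;b)=\frac{(a,t;t)_N}{Y_N}\cdot\frac{a^jt^{j(j-1)}}{(a,t;t)_j\,(b,t;t)_{N-j}} .$$
This is the Hahn probability weight in base $t$: see [KLS, §14.6], with $\alpha=t^{-N}/b$ and $\beta=t^{-N}/a$. The formulas there are rational identities, so they apply to our parameters. The orthogonal polynomials in $t^{-j}$ are
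$${}_3\phi_2\!\left(\begin{matrix}t^{-\ell},\ t^{\ell+1-2N}/ab,\ t^{-j}\\ t^{1-N}/b,\ t^{-N}\end{matrix};t,t\right),\qquad 0\le\ell\le N .$$
Let $R_\ell(j,N;b)$ be this polynomial normalized at $j=N$. By the norm formula and the $q$-Vandermonde sum, its squared norm and its value at $j=N$ both equal
$$D_\ell(N;b)=\frac{(a^{-1}t^{\ell+1-2N})^\ell}{(t,abt^{2N-2\ell};t)_\ell}\cdot\frac{(a,t;t)_N\,Y_N}{(a,t;t)_{N-\ell}\,Y_{N-\ell}} .\tag{2.2}$$
For $b=0$ we have $Y_N=1$, and we obtain the $q$-Krawtchouk polynomials
$$R_\ell(j,N;0)=\frac{t^\ell}{(t;t)_\ell}\sum_{k=0}^\ell\frac{(t^{-\ell},t^{-j};t)_k}{(t;t)_k}\,(t^{k-N};t)_{\ell-k}\,(a^{-1}t^{\ell+1-N})^k .\tag{2.3}$$
We use (2.3) for all integers $j,N$. It vanishes term by term when $0\le j\le N<\ell$, and we set $D_\ell(N;0)=0$ for $N<\ell$. Direct substitution gives, for $\ell\le j\le N$,
$$w_N(j;b)\,D_\ell(j;0)=\frac{Y_{N-\ell}}{Y_N}\,(at^{2N-\ell-1})^\ell\,D_\ell(N;0)\,w_{N-\ell}(j-\ell;b).\tag{2.4}$$

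Put $b_1=b$ and $b_i=0$ for $i>1$. Let the columns $m=n_0\ge n_1\ge\cdots$ form the Markov chain with transition probabilities $w_{n_{i-1}}(n_i;b_i)$. It reaches $0$ almost surely, so it defines a probability measure on $\Lambda_m$:
$$dS^0(\mu;a,b,t)=\frac{(a,t;t)_m}{Y_m\,(b;t)_{m-n_1}}\prod_{i\ge1}\frac{a^{n_i}t^{n_i(n_i-1)}}{(t;t)_{n_{i-1}-n_i}} .\tag{2.5}$$
On $\hat\Lambda_m$ define
$$h_k(\mu)=t^{\sum_j(k-\mu_j)_+},\qquad h_\lambda=\prod_jh_{\lambda_j}=\prod_it^{\ell_i(m-n_i)},\qquad \mathcal J_\lambda=\operatorname{span}\{h_\nu:\nu\subset\lambda\},\tag{2.6}$$
and
$$\mathsf E^0_\lambda(\mu;a,b,t)=\frac{Y_m}{Y_{m-\ell_2}}\prod_{i\ge1}\big(a^{-1}t^{\ell_{i+1}+1-m-n_{i-1}}\big)^{\ell_{i+1}}R_{\ell_i-\ell_{i+1}}(n_i-\ell_{i+1},\,n_{i-1}-\ell_{i+1};\,b_i).\tag{2.7}$$

**Proposition 2.2.** *We have $\mathsf E^0_\lambda\in\mathcal J_\lambda$. The functions $\mathsf E_\lambda^0$ are pairwise orthogonal for $dS^0$, and*
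$$\|\mathsf E^0_\lambda\|^2=\mathsf E^0_\lambda(\infty)=\frac{(a,t;t)_m\,Y_m}{(a,t;t)_{m-\ell_1}Y_{m-\ell_1}\,(abt^{2m-2\ell_1};t)_{\ell_1-\ell_2}}\prod_{i\ge1}\frac{(a^{-1}t^{\ell_i+1-2m})^{\ell_i}}{(t;t)_{\ell_i-\ell_{i+1}}} .\tag{2.8}$$

*Proof.* Put $y_i=t^{-n_i}$. The first factor of the product (2.7) is a polynomial in $y_1$ of degree $\ell_1-\ell_2$. By (2.3), the $i$-th factor for $i\ge2$ is a combination of monomials
$$y_i^{\sigma_i}y_{i-1}^{\kappa_i+\ell_{i+1}},\qquad 0\le\sigma_i\le\kappa_i\le\ell_i-\ell_{i+1}.$$
So in each monomial of the product, $y_i$ has exponent $\sigma_i+\kappa_{i+1}+\ell_{i+2}\le\ell_i$. These exponents do not increase with $i$, because $\sigma_{i+1}\le\kappa_{i+1}$ and $\kappa_{i+2}+\ell_{i+3}\le\ell_{i+2}$. Hence $\mathsf E^0_\lambda\in\mathcal J_\lambda$.

Let $G_i$ be the product of the factors with index at least $i$. Let $\tilde G_i$ be the same product for a second partition, with columns $\tilde\ell_i$. For $i\ge2$ we claim that $\mathbb E[G_i\tilde G_i\mid n_{i-1}=N]$ is zero unless the two partitions have the same columns from the $i$-th on, and that it then equals
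$$G_i(\infty)\,D_{\ell_i}(N;0)/D_{\ell_i}(m;0).$$

This is trivial for large $i$. Assume it for $i+1$. We may suppose that the columns after the $i$-th agree, and we write $\ell=\ell_{i+1}$. The expectation vanishes for $N<\ell$. For $N\ge\ell$, by (2.4), it equals
$$G_{i+1}(\infty)\,(a^{-1}t^{\ell+1-2m})^\ell\,\frac{D_\ell(N;0)}{D_\ell(m;0)}\,\big\langle R_{\ell_i-\ell},R_{\tilde\ell_i-\ell}\big\rangle_{w_{N-\ell}} .$$
The inner product is zero if $\ell_i\ne\tilde\ell_i$, and is $D_{\ell_i-\ell}(N-\ell;0)$ otherwise. By (2.2), the product $D_\ell(N;0)D_{\ell_i-\ell}(N-\ell;0)$ is a multiple of $D_{\ell_i}(N;0)$ by a constant independent of $N$. Comparing at $N=m$ proves the claim.

For $i=1$ the same computation, with $N=m$, has the extra factor $Y_{m-\ell_2}/Y_m$. This gives orthogonality and $\|\mathsf E^0_\lambda\|^2=\mathsf E^0_\lambda(\infty)$. Substituting (2.2) in (2.7) gives (2.8). ∎

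The number (2.8) is positive, so $\{\mathsf E^0_\nu:\nu\subset\lambda\}$ is a basis of $\mathcal J_\lambda$. This has three consequences:

- the $h_\lambda$ are linearly independent;
- $\mathsf E^0_\lambda$ spans the orthogonal complement of $\sum_{\nu\subsetneq\lambda}\mathcal J_\nu$ in $\mathcal J_\lambda$;
- by dimension, $\mathcal J_{(k^m)}$ consists of all functions of the truncation $\min(\mu,k)$.

#### 2.3.2. Space

For the rest of §2.3, $s=1/|\mathbf k|$, $a=s^{d_0+1}$ and $t=\epsilon s^d$. Valuations of vectors are taken with respect to the given lattices.

**Lemma 2.3.** *Every $A\in V(F)$ is $M(\mathcal O)$-conjugate to $\sum\pi^{\mu_i}e_i$ for a unique sequence $\mu_1\ge\dots\ge\mu_m$ in $\mathbb Z\cup\{\infty\}$.*

*Proof.* We may assume that $A$ is primitive. After a conjugation, its $e_m$-coordinate $z$ is a unit. In the split case this follows from (S1). In the Hermitian case it holds because a nonzero Hermitian form over a finite field has an anisotropic vector. For the non-split quadric it holds because the isotropic lines form one orbit and span the space.

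Write $A=ze_m+A_1+A'$ according to the values $2,1,0$ of $(\,\cdot\,,\delta_m)$ on $\Psi$. The roots $\delta-\delta_m$, with $\delta\in\Psi$ and $(\delta,\delta_m)=1$, define an abelian unipotent subgroup of $M$ which lowers this grading. Exactly one of its $\mathcal O$-points removes $A_1$. It takes $A$ to
$$ze_m+A'+C(z,A_1),\qquad C(z,A_1)\in V'(\mathcal O).\tag{2.9}$$
Induction inside the Levi subgroup of (S3) makes $A$ diagonal, and $T\cap K$ removes the units. Uniqueness follows from (2.1), which gives
$$\operatorname{val}\big(\tau_{\pi^{-k}}\exp(A)v_0\big)=-\sum_i(k-\mu_i)_+\qquad(k\in\mathbb Z).\tag{2.10}$$
∎

We call $\mu$ the *type* of $A$. The same argument applies to $V^*$, and to $J_j^*$ within its Levi subgroup.

By (S2) and a computation in $SL_2^m$, every $P(\mathcal O)$-orbit on $X(F)=X(\mathcal O)$ meets $\exp(V(\mathcal O))x_0$. It therefore contains some $[v(1,\pi^\mu)]$ with $\mu\in\hat\Lambda_m$. For $k\ge0$, conjugation by $\tau_{\pi^{-k}}$ maps $P(\mathcal O)$ into $K$. Hence
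$$h_k(v)=t^{-\operatorname{val}(\tau_{\pi^{-k}}v)},\qquad v\in Kv_0,\tag{2.11}$$
is a $P(\mathcal O)$-invariant function on $X(F)$. By (2.10) it agrees with (2.6). These functions separate the types, so **the orbit space is $\hat\Lambda_m$**.

The function $h_k$ factors through $X(\mathcal O/\wp^k)$. To see this, move two congruent points into the big cell and note that $\tau_{\pi^{-k}}$ conjugates $\exp(\pi^kV(\mathcal O))$ into $K$. Conversely, an invariant locally constant function depends only on some truncation of $\mu$. Thus $\mathcal H_1$, the algebra for trivial $\chi$, is the span of the $h_\lambda$. It is commutative: $A$ and $-A$ have the same type, so all invariant kernels are symmetric.

#### 2.3.3. Fourier support

The characters of $V(\mathcal O)$ are $A\mapsto\psi(\langle\xi,A\rangle)$, with $\xi\in V^*(F)/V^*(\mathcal O)$. Each class $\xi$ is conjugate to $\sum\pi^{-\lambda_i}e_i^*$ for some $\lambda\in\Lambda_m$, which we call the *type of the character*. It is well defined. Indeed, if $v_0^*$ is the lowest weight vector of the dual representation, then
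$$\operatorname{val}\big(\exp(\pi^k\xi)v_0^*\big)=-\sum_i(\lambda_i-k)_+\qquad(k\ge0),$$
and the left side depends only on the class of $\xi$.

**Lemma 2.4.** *Let $\nu\in\Lambda_m$. If the character $\xi_i$ has type contained in the one-row partition $(\nu_i)$ for each $i$, then $\sum\xi_i$ has type $\lambda\subset\nu$.*

*Proof.* Represent each $\xi_i$ by a conjugate of a multiple of $e_1^*$, so that $\exp(z\xi_i)=1+z\xi_i$. Modulo $V^*(\mathcal O)$, the element $\pi^{\nu_i}\sum_j\xi_j$ equals $\eta=\pi^{\nu_i}(\xi_1+\dots+\xi_{i-1})$. The polynomial $z\mapsto\exp(z\eta)v_0^*$ has degree less than $i$. Its degree is the number of nonzero entries in the diagonal form of $\eta$. Hence fewer than $i$ parts of $\lambda$ exceed $\nu_i$. ∎

Suppose that $m\ge2$, and put $J=J_2$. The roots of $J$ fall into $d+1$ orthogonal pairs with sum $\delta_1+\delta_2$. Considering weights gives
$$\exp(Z)v_0=v_0+Zv_0+Q(Z)v_2\qquad(Z\in J).$$
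Here $Q$ is a unimodular quadratic form of rank $2d+2$, and $e_1,e_2$ span a hyperbolic plane. The form is a sum of $d+1$ hyperbolic planes if $\epsilon=1$. If $\epsilon=-1$, one plane is replaced by the unramified norm form. We identify $J$ with its dual by the polar form $B$ of $Q$.

**Lemma 2.5.** *The Fourier transform of the bounded function $\phi(Z)=t^{-\min(0,\operatorname{val}Z,\operatorname{val}Q(Z))}$ on $J(F)$ is a distribution supported on the cone $Q=0$.*

*Proof.* Put
$$I(z,Z)=\int_{J(\mathcal O)}\psi\big(zQ(\xi)+B(\xi,Z)\big)\,d\xi .$$
For $z\in\mathcal O$ this is the indicator function of $J(\mathcal O)$. For $\operatorname{val}z=-j<0$ it vanishes unless $\pi^jZ\in J(\mathcal O)$. In that case, completing the square gives $(st)^j\psi(-Q(Z)/z)$, because a hyperbolic plane has Gauss integral $s^j$ and the norm form has $(-s)^j$.

Thus $\Theta(Z)=\int_FI(z,Z)\,dz$ converges uniformly. Its partial integral over $\wp^{-N}$ is the Fourier transform of a function supported on $\{\xi:Q(\xi)\in\wp^N\}$. So the Fourier transform of $\Theta$ is supported on the cone.

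Let $n=-\operatorname{val}Z$ and $l=-\operatorname{val}Q(Z)$. Integrating over each shell $\operatorname{val}z=-j$ gives
$$\Theta(Z)=\mathbf 1_{n\le0}+\sum_{j\ge\max(1,n)}t^j\big(\mathbf 1_{j\ge l}-s\,\mathbf 1_{j\ge l-1}\big).$$
So $(1-t)\Theta$ equals $1-st$ for $n\le0$, and $t^{\max(n,l)}-st^{\max(n,l-1)}$ for $n\ge1$. In both cases this is $\phi(Z)-st\,\phi(\pi Z)$. Therefore
$$\phi(Z)=(1-t)\sum_{i\ge0}(st)^i\,\Theta(\pi^iZ),$$
with uniform convergence. The cone is invariant under scaling, and the lemma follows. ∎

**Proposition 2.6.**

1. *For $g\in G(F)$, the function $A\mapsto t^{-\operatorname{val}(g\exp(A)v_0)}$ on $V(\mathcal O)$ involves only characters whose type has at most one part.*
2. *For $g\in K$, the function $A\mapsto h_\lambda(g\exp(A)v_0)$ involves only characters whose type is contained in $\lambda$.*

*Proof.* (1) We may assume $m\ge2$. Consider the Fourier coefficient at a character of type $\nu$ with $\nu_2>0$. Changing $g$ by an element of $M(\mathcal O)$, we may take $\xi=\sum\pi^{-\nu_i}e_i^*$. Integrate first over the cosets of $J(\mathcal O)$, and absorb the coset representative into $g$. It then suffices to show that, for every $g$,
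$$\int_{J(\mathcal O)}t^{-\operatorname{val}(g\exp(Z)v_0)}\,\psi(-\langle\xi,Z\rangle)\,dZ=0 .$$

Let $L\mathcal N$ be the parabolic subgroup defined by $\omega+\omega_2$, with Levi factor $L$ and unipotent radical $\mathcal N$. A root with $(\delta,\omega+\omega_2)>0$ has $(\delta,\omega)\ge0$. So $\mathcal N$ fixes $v_0$, and hence fixes every vector in $Lv_0$, including $\exp(Z)v_0$.

The group $\exp(J)(L\cap M)\mathcal N$ is also parabolic. The Iwasawa decomposition therefore gives $g=g_0\exp(Z_0)\,y\,y'$, with $g_0\in K$, $Z_0\in J(F)$, $y\in(L\cap M)(F)$ and $y'\in\mathcal N(F)$. Then
$$g\exp(Z)v_0=\omega(y)\,g_0\exp(Z_0+yZ)v_0 .$$
So our function of $Z$ is a constant multiple of $\phi(Z_0+yZ)$. The element $y$ preserves the lines of $v_0$ and $v_2$, so it is a similitude of $Q$. By Lemma 2.5, the Fourier transform of our function is supported on the cone.

The integral in question is the value of this transform on the indicator function of $\xi|_J+J(\mathcal O)$. On that set $Q$ has valuation $-\nu_1-\nu_2$, so the set misses the cone and the integral vanishes.

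(2) By (2.11), part (1) applies to $h_k(g\exp(A)v_0)$. This function is periodic under $\pi^kV(\mathcal O)$, so it involves only types contained in $(k)$. Now multiply and use Lemma 2.4. ∎

#### 2.3.4. Measure

**Proposition 2.7.** *The type of a Haar random element of $V(\mathcal O)$ has law $dS^0(\mu;a,0,t)$. Moreover, $dh=dS^0(\mu;a,s,t)$.*

*Proof.* Let $\sigma_m$ be the first law. We argue by induction on $m$, the case $m=0$ being trivial. By (S1), $s^{\dim V}=a^mt^{m(m-1)}$. Scaling by $\pi$ therefore gives
$$\sigma_m(\mu+1^m)=a^mt^{m(m-1)}\sigma_m(\mu).$$

Suppose that $\mu$ has exactly $j\ge1$ zero parts. Let $p_j$ be the proportion of elements with nonzero $e_m$-coordinate in the $M(\mathbf k)$-orbit of $e_1+\dots+e_j$, and put $p_0=0$. In (2.9), $A'+C(z,A_1)$ is Haar distributed on $V'(\mathcal O)$. Hence
$$\sigma_m(\mu)\,p_j=(1-s)\,\sigma_{m-1}(\mu_1,\dots,\mu_{m-1}).$$

The average of the characters of type $(1)$ takes the value $1-p_j/(1-s)$ at an element of type $\mu$. By Proposition 2.6, $h_1=t^j$ is a linear combination of this average and the constant function. Since $p_0=0$, it follows that $p_j$ is a constant multiple of $1-t^j$.

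The two recursions now show that types with an infinite part have measure zero, and that $\sigma_m$ is proportional to (2.5) with $b=0$. Both are probability measures, so they are equal. In particular, a random element of $J_j^*(\mathbf k)$ has all $j$ diagonal entries nonzero in its diagonal form with probability $(s;t)_j$.

The invariant measure on $X(F)$ restricts to a Haar measure on $\exp(V(\mathcal O))x_0$. So $\sigma_m(\mu)$ is proportional to $dh(\mu)$ times the proportion of $P(\mathbf k)x_j$ that lies in the big cell, where $j=m-n_1$.

To find this proportion, note that the big cell is $M$-stable, and that $\exp(\xi)x_j$ depends only on the $J_j^*$-component of $\xi\in V^*(\mathbf k)$. Bring that component to the form $\sum_{i\le j}z_ie_i^*$ inside the Levi subgroup of (S3); the elements used lie in $M$ and fix $x_j$. The $v_0$-coordinate of $\exp(\xi)v_j$ is then $\pm z_1\cdots z_j$. So the proportion is $(s;t)_j$, and
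$$dh(\mu)\propto\sigma_m(\mu)/(s;t)_{m-n_1}.$$
This is (2.5) with $b=s$. ∎

#### 2.3.5. Idempotents

**Proposition 2.8.** *The algebra $\mathcal H_\chi$ is commutative. If $c=0$, its minimal idempotents are $\varphi_\lambda=\mathsf E^0_\lambda(\,\cdot\,;a,s,t)$, $\lambda\in\Lambda_m$. If $c>0$, they are supported on the types with $\mu_m\ge c$, and*
$$\varphi_\lambda(\mu+c^m)=\varphi_0\,\mathsf E^0_\lambda(\mu;a,0,t),\qquad \varphi_0=|X(\mathcal O/\wp^c)|\cdot\mathbf 1_{\mu_m\ge c}.$$

*Proof.* Let $c=0$. Let $\mathcal V_\lambda$ be the space of $f\in\mathcal S_1$ such that, for every $g\in K$, the function $f(g\exp(A)v_0)$ involves only characters of type contained in $\lambda$. This is a $K$-subrepresentation. So $\mathcal V_\lambda\cap\mathcal H_1$ is an ideal of $\mathcal H_1$.

An element of $\mathcal H_1$ is determined by its restriction to $\exp(V(\mathcal O))v_0$, and the Fourier coefficients of this restriction depend only on the type. Therefore
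$$\dim(\mathcal V_\lambda\cap\mathcal H_1)\le\#\{\nu:\nu\subset\lambda\}.$$
By Proposition 2.6 this ideal contains $\mathcal J_\lambda$, which has exactly that dimension. Hence **$\mathcal J_\lambda$ is an ideal**.

Every ideal is spanned by minimal idempotents, and these are mutually orthogonal. So the complement of $\sum_{\nu\subsetneq\lambda}\mathcal J_\nu$ in $\mathcal J_\lambda$ is spanned by one of them. By Propositions 2.2 and 2.7 it is $\mathsf E^0_\lambda$. These functions span $\mathcal H_1$, so there are no others.

The same dimension count on $V(\mathcal O)$ shows that $\mathcal J_\lambda$ is spanned by the sums of all characters of type $\nu$, for $\nu\subset\lambda$. These sums are orthogonal for Haar measure and are already normalized. Hence, for $A$ of type $\mu$,
$$\sum_{\xi\text{ of type }\lambda}\psi(\langle\xi,A\rangle)=\mathsf E^0_\lambda(\mu;a,0,t).\tag{2.12}$$

Now let $c>0$ and $f\in\mathcal H_\chi$. Put $v=v(1,\pi^\mu)$, and take a unit $\zeta=1+z\pi^{\mu_m}$ with $z\in\mathcal O$. Apply $\exp(ze_m^*)$ to $v$, and then an element of $T\cap K$ on which $\delta_m=\zeta$ while $\omega$ and the other $\delta_i$ equal $1$. Both lie in $K_0$, and together they send $v$ to $\zeta v$. So $f(v)=0$ unless $\mu_m\ge c$.

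Conversely, let $f_0$ be a locally constant $M(\mathcal O)$-invariant function on $\pi^cV(\mathcal O)$. Put $f(\zeta\exp(A)v_0)=\chi(\zeta)f_0(A)$, and let $f$ vanish elsewhere. Then $f\in\mathcal H_\chi$, because $K_0$ preserves both the type and the congruence $v\equiv\zeta v_0\pmod{\wp^c}$.

The kernel of $f$ at $(\exp(A)v_0,\exp(A')v_0)$ is $f_0(A-A')$. Thus $\mathcal H_\chi$ is the convolution algebra of invariant functions on the abelian group $\pi^cV(\mathcal O)$, which has total mass $|X(\mathcal O/\wp^c)|^{-1}$. Its minimal idempotents are the rescaled character sums (2.12). ∎

### 2.4. The quantum objects

#### 2.4.1. Measure and polynomials

Let $q,a,b\in(0,1)$ and $0<|t|<1$. The $q$-Selberg measure gives the point $x=q^\mu t^\rho$, $\mu\in\Lambda_m$, the positive mass
$$dS^q(x)=\prod_{j=1}^m\frac{(at^{m-j},bt^{j-1},t^j,qx_j;q)_\infty}{(abt^{m+j-2},t,q,bx_j;q)_\infty}\,a^{\mu_j}t^{2(j-1)\mu_j}\prod_{j<i}\frac{(qx_j/tx_i;q)_\infty}{(tx_j/x_i;q)_\infty}\Big(1-\frac{x_j}{x_i}\Big).$$
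Lexicographic orthogonalization of the monomial symmetric polynomials gives the monic multivariable little $q$-Jacobi polynomials $p^q_\lambda$ of [St]. Let $\mathsf E^q_\lambda$ be $p^q_\lambda$ normalized at $x=0$. For $t>0$ we use three known facts.

**(Q1)** $dS^q$ has total mass one. This is due to Habsieger, Kadell and Aomoto; see [On, §2.3.1].

**(Q2)** $p^q_\lambda$ has degree $|\lambda|$, and its top homogeneous part is the Macdonald polynomial $\mathsf P_\lambda(x;q,t)$.

Indeed, $p_\lambda^q$ is triangular in the dominance order and is an eigenfunction of Stokman's difference operator ([St], [OS, §2]). Up to an additive constant, the degree-preserving part of that operator is $t^{m-1}\big(q^{-1}ab\,\mathsf D(q,t)+\mathsf D(q^{-1},t^{-1})\big)$, where $\mathsf D$ is Macdonald's operator. Its eigenfunctions are the $\mathsf P_\lambda$, with generically distinct eigenvalues [Ma, VI.4].

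**(Q3)** For $(a,b,t)=(q^{\alpha/2},q^{\beta/2},q^{\gamma/2})$ with $\alpha,\beta,\gamma>0$, the $p^q_\lambda$ tend to the monic generalized Jacobi polynomials as $q\to1$ [SK].

The moments of $dS^q$ are holomorphic in $|t|<1$. The Gram determinants are positive for real $t\ne0$, since the support is Zariski dense. So (Q1) and (Q2) extend to $-1<t<0$ by analytic continuation.

#### 2.4.2. The basis $\{H^q_\lambda\}$

Define symmetric polynomials $H^q_k$ by
$$(z;q)_\infty\prod_{j=1}^m\frac{(tx_jz;q)_\infty}{(x_jz;q)_\infty}=\sum_{k\ge0}(-z)^kq^{\binom k2}H^q_k(x),\tag{2.13}$$
and put $H^q_\lambda=\prod_jH^q_{\lambda_j}$. Order $\Lambda_m$ first by weight and then, within each weight, by *decreasing* lexicographic order. This total order refines inclusion.

**Lemma 2.9.** *Orthogonalizing the $H^q_\lambda$ in this order gives nonzero multiples of the $p^q_\lambda$. As $q\to0$ with $t$ fixed, $H^q_\lambda(q^\mu t^\rho)\to h_\lambda(\mu)$ uniformly on $\hat\Lambda_m$.*

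*Proof.* The top homogeneous part of $H^q_\lambda$ is a nonzero multiple of Macdonald's function $g_\lambda(x;q,t)$. The $g_\lambda$ are dual to the monomials for Macdonald's scalar product [Ma, VI.2], which is positive definite for $|t|<1$. So $g_\lambda$ is a nonzero multiple of $\mathsf P_\lambda$ plus a combination of the $\mathsf P_\nu$ with $\nu$ strictly dominating $\lambda$. By (Q2), the $H^q_\lambda$ and the $p^q_\lambda$ define the same flag.

At $x=q^\mu t^\rho$, the $j$-th quotient in (2.13) is
$$\prod_{i>\mu_j}\frac{1-q^{i-1}t^{m-j+1}z}{1-q^{i-1}t^{m-j}z}.$$
For fixed $i$, the product over $j>n_i$ telescopes. The left side of (2.13) therefore equals $\prod_{i\ge1}(1-q^{i-1}t^{m-n_i}z)$. In the coefficient of $(-z)^k$, the first $k$ factors contribute $q^{\binom k2}h_k(\mu)$. Since $|t|<1$, the other terms give
$$\big|H^q_k(q^\mu t^\rho)-h_k(\mu)\big|\le\frac1{(q;q)_k}-1 .$$
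The right side tends to $0$, and $|h_k|\le1$. ∎

## 3. Interpolation

### 3.1. Definition of the limits

Take the parameters (1.1). For Archimedean $F$, let $q\to1$ and put $x=u$. For non-Archimedean $F$, let $q\to0$ and identify the point $q^\mu t^\rho$ with the orbit of type $\mu+c^m$.

Let $dh_\chi=|\varphi_0|^2\,dh/\varphi_0(v_0)$, with $\varphi_0$ as in Propositions 2.1 and 2.8. This is a probability measure. For trivial $\chi$ we have $\varphi_0=1$ and $dh_\chi=dh$.

### 3.2. Limits of the measure

**Theorem 3.1.** *Let $F$ be any local field, $X$ any variety of §2.1 and $\chi$ any character. Then $dS^q\to dh_\chi$. The convergence is weak if $F$ is Archimedean, and in total variation otherwise.*

*Proof.* In the Archimedean case, Proposition 2.1 gives $dh_\chi=dS(u;r(d_0+1),r+2c,rd)$. The integral of a symmetric polynomial is the constant term of its expansion in the monic orthogonal polynomials. So (Q3) gives convergence of all moments. On the compact set $\Omega_m$ this implies weak convergence.

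In the non-Archimedean case, $b$ tends to $b_0=s$ if $c=0$, and to $b_0=0$ if $c>0$. As $q\to0$, the only pairs $j<i$ that contribute to the last product in $dS^q$ are those with $\mu_j=\mu_i$. A block of $k$ equal parts contributes $(1-t)^k/(t;t)_k$. The factors $(bx_j;q)_\infty$ contribute $1/(b_0;t)_{m-n_1}$. Also $2\sum(j-1)\mu_j=\sum n_i(n_i-1)$.

Hence the masses converge to $dS^0(\mu;a,b_0,t)$, which is $dh_\chi$ by Proposition 2.7. Pointwise convergence of probability measures on a countable set to a probability measure implies convergence in total variation. ∎

### 3.3. Limits of functions

**Theorem 3.2.** *Under the same hypotheses, $\mathcal S_\chi$ is a multiplicity free sum of irreducible representations indexed by $\Lambda_m$. The corresponding idempotents are*
$$\varphi_\lambda=\varphi_0\cdot\lim\mathsf E^q_\lambda ,$$
*with uniform convergence on the support of $\varphi_0$. For non-Archimedean $F$ the limit is (2.7), and the dimension of the constituent is $|X(\mathcal O/\wp^c)|$ times (2.8). In both formulas $b=s$ if $c=0$, and $b=0$ if $c>0$.*

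*Proof.* The Archimedean case follows from Proposition 2.1, (Q3) and the convergence of moments.

In the non-Archimedean case, Lemma 2.9 and Theorem 3.1 show that the Gram matrix of any finite set of the $H^q_\lambda$ tends to that of the $h_\lambda$. The limit matrix is nonsingular by Proposition 2.2. So the Gram–Schmidt coefficients converge, and the orthogonalized functions converge uniformly on $\hat\Lambda_m$. This includes the point $\mu=\infty$, which corresponds to $x=0$, so normalization commutes with the limit.

The order in Lemma 2.9 refines inclusion. Hence the limit is $\mathsf E^0_\lambda(\,\cdot\,;a,b_0,t)$, and Proposition 2.8 completes the proof. ∎

### 3.4. The converse

**Theorem 3.3.** *Let $G$ be a split adjoint simple group and $P$ a proper parabolic subgroup. Assume that:*

1. *$L^2((G/P)(\mathbb C))$ is multiplicity free under the maximal compact subgroup;*
2. *there are $m\ge1$ and $\alpha,\beta,\gamma>0$ such that, for infinitely many primes $p$, the triplet of $G(\mathbb Z_p)$ acting on $(G/P)(\mathbb Q_p)$ is the $q\to0$ limit of the $q$-triplet with $(a,b,t)=(p^{-\alpha},p^{-\beta},p^{-\gamma})$.*

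*Then $(G,P)$ appears in the table of §1.*

*Proof.* The limit computations above hold for all such parameters. So by (2), each constituent has dimension (2.8) for some $\lambda$. That expression is a monomial in $a^{-1}$ and $t^{-1}$ times factors $(1-x)^{\pm1}$. Each $x$ is a nonconstant monomial in $a,b,t$, and the number of factors is bounded in terms of $m$. Uniformly in $\lambda$, the dimension is therefore
$$p^{N}(1+o(1))\quad\text{as }p\to\infty,\qquad N\in\alpha\mathbb Z_{\ge0}+\gamma\mathbb Z_{\ge0}.$$

The reflection representation of $G(\mathbb F_p)$ occurs in the functions on $(G/P)(\mathbb F_p)$ for every proper $P$, so it is one of the constituents. By [CIK], its degree in types $B_n$ and $C_n$, $F_4$, and $G_2$ is respectively
$$\frac{p(p^n-1)(p^{n-1}+1)}{2(p-1)},\qquad\frac{p(p^3+1)^2(p^4+1)}2,\qquad\frac{p(p+1)^2(p^2+p+1)}6 .$$
Each of these is $\kappa^{-1}p^{N_0}(1+o(1))$ with $\kappa\in\{2,6\}$. In these types we would get $(N_0-N)\log p\to\log\kappa$ along our primes. This is impossible, since $N$ ranges over a closed discrete set. So $G$ is simply laced.

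By (1), the Levi factor of $P$ is a spherical subgroup. In Krämer's classification [Kr], the only proper spherical Levi subgroups of simply laced simple groups are the Hermitian symmetric ones. These give exactly the table. ∎

Theorems 3.1–3.3 together answer Question 1.2.

## 4. Example

Let $X$ be the Freudenthal variety of $E_7$, with $\chi$ trivial. Here $m=3$ and $(a,b,t)=(s,s,s^4)$.

**Archimedean.** The idempotents are $\mathsf E_\lambda(u;1,1,4)$ for $F=\mathbb R$ and $\mathsf E_\lambda(u;2,2,8)$ for $F=\mathbb C$.

**Non-Archimedean.** Put $z=|\mathbf k|$. For $\lambda=(1),(1,1),(1,1,1)$, formula (2.8) gives the dimensions
$$z\,\frac{(z^{12}-1)(z^{14}-1)}{(z^4-1)(z^6-1)},\qquad z^2\,\frac{(z^{12}-1)(z^{18}-1)}{(z^2-1)(z^4-1)},\qquad z^3\,\frac{(z^{14}-1)(z^{18}-1)}{(z^2-1)(z^6-1)} .$$
These are the degrees of the unipotent characters $\phi_{7,1},\phi_{27,2},\phi_{21,3}$ of $E_7(\mathbf k)$. At $z=1$, together with the trivial character, they add up to $56$. For $\lambda=(k)$ with $k\ge2$ the dimension is
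$$z^{17(k-2)}\,\frac{(z^{12}-1)(z^{14}-1)(z^{18}-1)}{(z^4-1)(z^6-1)} .$$

## 5. Related problems

### 5.1. Odd quadrics and symplectic Lagrangian Grassmannians

For these varieties, in rank at least two, the obstruction is not special to little $q$-Jacobi polynomials. Let $F=\mathbf k((\pi))$ have characteristic $2$. The fibre of $X(\mathcal O/\wp^4)\to X(\mathcal O/\wp^2)$ over the base point is $V(\mathcal O/\wp^2)$, and $P$ acts on it through $M$. Take the value of the quadratic form, or the discriminant of a symmetric matrix of rank two, modulo squares of units. This invariant separates $|\mathbf k|$ orbits.

So the Hecke algebra of $X(\mathcal O/\wp^4)$ has unbounded dimension as $F$ varies. For the varieties in the table its dimension is always $\binom{m+4}4$. Hence no labelling of the constituents can be both independent of the field and compatible with the congruence filtration.

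### 5.2. Smaller groups and ramified groups

The group $Sp_{2n}$ acts on $\mathbb P^{2n-1}$, and $SO_{2n+1}$ acts on the spinor variety of $D_{n+1}$. Both actions are multiplicity free over $\mathbb C$. Theorem 3.3 rules out little $q$-Jacobi polynomials for them, and we do not know whether another family interpolates their spherical functions. We have also not treated ramified groups.
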